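\documentclass[12pt,letterpaper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\lev}{\operatorname{lev}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\eps}{\varepsilon}

\title{First order complexity of sparse random graphs\\ for every exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\bk_\alpha$ be the least quantifier depth of a first order (FO) sentence that tells apart two independent samples of $G(n,n^{-\alpha})$. Hershko and Zhukovskii asked how exactly $\bk_\alpha$ depends on the rational approximations of $\alpha$. We answer this question for all irrational $\alpha\in(0,1)$, Liouville numbers included. Let $\beta_0=0$, and let $\beta_{i+1}$ be the largest fraction $v/e<\alpha$ with $v-1\le\beta_ie$. Let $\kappa$ be the number of steps this sequence needs to reach the last convergent of $\alpha$ that is below $\alpha$ and has denominator at most $\ln n$. With high probability:
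\begin{itemize}
\item $\bk_\alpha=\kappa+O(\log^*n)$ for all $n$ outside explicit transition windows, and the same depth suffices to define the random graph up to isomorphism;
\item $\bk_\alpha=o(\ln\ln n)$ for every irrational $\alpha$, and no smaller bound holds for all $\alpha$;
\item the side of the approximations matters: for Liouville's constant $\alpha$ we have $\bk_\alpha\sim\frac{\ln\ln\ln n}{\ln\ln\ln\ln n}$, while $\bk_{1-\alpha}\sim\frac12\bk_\alpha^2$.
\end{itemize}
The lower bound uses closures defined by density in place of size. The upper bound uses trees that realize each step of the recursion with exactly one quantifier.
\end{abstract}

\section{Introduction}

Quantifier depth, the length of the longest chain of nested quantifiers, gives two standard measures of the logical complexity of graphs; see the survey~\cite{PV}. We use first order (FO) sentences with adjacency and equality. The \emph{FO distinguishability} $k(G_1,G_2)$ of two non-isomorphic graphs is the least depth of a sentence that holds in exactly one of them. The \emph{logical depth} $D(G)$ is the least depth of a sentence that holds in $G$ and in no graph non-isomorphic to $G$. Clearly $k(G_1,G_2)\le D(G_1)$.

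For dense random graphs both parameters are well understood. Kim, Pikhurko, Spencer and Verbitsky~\cite{KPSV} showed that $G(n,1/2)$ has logical depth $\log_2n+O(\ln\ln n)$ with high probability (w.h.p.). Benjamini and Zhukovskii~\cite{BZ} found the distinguishability of two samples up to an additive constant. It was also shown in~\cite{KPSV} that the logical depth of $G(n,n^{-1/4})$ is only $O(\log^*n)$, where $\log^*$ is the inverse of the tower function. The general picture for sparse graphs was left open. Trees and graphs of bounded average degree were studied in~\cite{BFL}.

Fix $\alpha\in(0,1)$ and let $\bG_n^1,\bG_n^2\sim G(n,n^{-\alpha})$ be independent. Put
\[
\bk_\alpha=k(\bG_n^1,\bG_n^2),\qquad \bD_\alpha=D(\bG_n^1).
\]
Shelah and Spencer~\cite{SS} proved that the FO zero-one law holds if and only if $\alpha$ is irrational. So for irrational $\alpha$ both parameters tend to infinity, and $\bk_\alpha$ is the depth at which the law stops being valid at size $n$. For sentences of bounded depth see~\cite{PZ,YZ}, and for stronger logics see~\cite{Shelah}.

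Hershko and Zhukovskii~\cite{HZ} discovered that the growth of $\bk_\alpha$ depends on the Diophantine properties of $\alpha$. They proved that $\bk_\alpha/\frac{\ln n}{\ln\ln n}$ is always bounded in probability, and that w.h.p.\ $\bk_\alpha\ge\frac1{\ln d}\ln\ln\ln n$ if the irrationality measure of $\alpha$ is less than $d$. They also constructed Liouville numbers for which $\bk_\alpha$ grows arbitrarily slowly along a subsequence. They suspected that $O(\ln\ln n)$ is a general upper bound, and they posed the problem of finding the tight dependence of $\bk_\alpha$ on the accuracy of rational approximations of $\alpha$.

Our main result describes this dependence. For irrational $\alpha\in(0,1)$ define
\begin{equation}\label{eq:beta}
\beta_0=0,\qquad \beta_{i+1}=\max\Big\{\frac ve<\alpha:\ v,e\in\mathbb Z,\ e\ge1,\ v-1\le\beta_ie\Big\}.
\end{equation}
The sequence increases to $\alpha$. A fraction $v/e$ stands for an extension with $v$ new vertices and $e$ new edges. The recursion says that one quantifier provides one vertex, to which extensions of the previous generation can be attached. For $x\ge1$, take the last convergent of $\alpha$ that is smaller than $\alpha$ and has denominator at most $x$. Let $\kappa_\alpha(x)$ be the least $i$ such that $\beta_i$ is at least this convergent.

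\begin{theorem}\label{thm:main}
Let $\alpha\in(0,1)$ be irrational, and put $\Delta(n)=\kappa_\alpha(\ln n)-\kappa_\alpha(\ln^{1/3}n)$. Then w.h.p.
\[
\kappa_\alpha(\ln n)-\Delta(n)-1\ \le\ \bk_\alpha\ \le\ \bD_\alpha\ \le\ \kappa_\alpha(\ln n)+\Delta(n)+O(\log^*n).
\]
\end{theorem}

Let $q_j$ be the denominators of the convergents; the convergents below $\alpha$ are those with even $j$. We have $\Delta(n)=0$ unless $q_j\le\ln n<q_j^3$ for some even $j$. In that case $\Delta(n)=O(\ln q_j/\ln q_{j-1})$ for the least such $j$ (Lemma~\ref{lem:slow}). So $\Delta$ is bounded unless $\alpha$ has Liouville-type approximations from above. When $\ln q_j/\ln q_{j-1}$ is large, $\kappa_\alpha$ jumps by about this amount at $q_j$. Thus the exceptional windows are those in which the depth passes from one value to the next.

For $\alpha$ of irrationality measure $2$, Theorem~\ref{thm:main} shows that the lower bound of~\cite{HZ} is asymptotically attained (Remark~\ref{rem:typical}). Other exponents behave very differently. Our second result confirms the suspected general bound and shows how far it can be improved.

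\begin{theorem}\label{thm:universal}
For every irrational $\alpha\in(0,1)$, w.h.p.\ $\bD_\alpha=o(\ln\ln n)$. For every function $f(n)=o(\ln\ln n)$ there are an irrational $\alpha\in(0,1)$ and an infinite sequence of values of $n$ along which w.h.p.\ $\bk_\alpha\ge f(n)$.
\end{theorem}

So good approximations can also make the graphs \emph{harder} to distinguish. Those from below lower the depth, and those from above eventually raise it. The next theorem gives exact asymptotics in both directions.

\begin{theorem}\label{thm:lacunary}
Let $\alpha=\sum_{m\ge1}g^{-c_m}$, where $g\ge2$ and $0<c_1<c_2<\dots$ are integers with $c_{m+1}\ge2c_m+2$ for all large $m$. Let $m(n)$ be the number of indices $m$ with $g^{c_m}\le\ln n$.
\begin{enumerate}[(i)]
\item W.h.p.\ both $\bk_\alpha$ and $\bD_\alpha$ equal $m(n)+O(\log^*n)$.
\item For Liouville's constant $\alpha=\sum10^{-m!}$, where $m(n)\sim\frac{\ln\ln\ln n}{\ln\ln\ln\ln n}$, w.h.p.\ both $\bk_{1-\alpha}$ and $\bD_{1-\alpha}$ equal $(\frac12+o(1))m(n)^2$.
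\end{enumerate}
\end{theorem}

The term $\log^*n$ in Theorem~\ref{thm:main} cannot be dropped from the bound on $\bD_\alpha$. It is also the whole answer for rational exponents, which extends the example $\alpha=1/4$ of~\cite{KPSV}.

\begin{theorem}\label{thm:rational}
For every $\alpha\in(0,1)$, w.h.p.\ $\bD_\alpha=\Omega(\log^*n)$. For every rational $\alpha\in(0,1)$, w.h.p.\ $\bD_\alpha=\Theta(\log^*n)$.
\end{theorem}

For the lower bound in Theorem~\ref{thm:main} we follow the look-ahead strategy of Shelah and Spencer~\cite{Spencer}, which is also used in~\cite{HZ}. We phrase it with predimensions, as in~\cite{BS,Hrushovski}. The change is that, with $i$ rounds left, Duplicator closes her sets under all extensions of ratio at most $\beta_i$, in place of all dense extensions of a given size. The recursion then does not depend on the number of marked vertices, and it is exactly~\eqref{eq:beta}.

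For the upper bound we define sets of vertices of prescribed sizes by asking for copies of trees. The use of heavily branching sentences was suggested in~\cite{HZ}. For the numbers in Theorem~\ref{thm:lacunary}, the inequality in~\eqref{eq:beta} holds with equality at their partial sums, so we cannot afford to lose a constant factor in it. We therefore join a vertex to its branches by long paths, which are described by the usual halving argument. To keep the branches independent, each of them runs through its own definable classes of vertices. The stock of classes has to be renewed $O(\log^*n)$ times, and this produces the error term.

Section~\ref{sec:sequence} treats the sequence $(\beta_i)$. Section~\ref{sec:sets} develops the tools for defining sets and proves Theorem~\ref{thm:rational}. The two bounds of Theorem~\ref{thm:main} are proved in Sections~\ref{sec:upper} and~\ref{sec:lower}. Theorems~\ref{thm:universal} and~\ref{thm:lacunary} are derived in Section~\ref{sec:examples}.

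\subsubsection*{Notations and conventions}

Random variables are mostly set in boldface. Throughout,
\[
p=n^{-\alpha},\qquad \bG\sim G(n,p),\qquad L=\ln n,\qquad \lambda=L^{-2/3},\qquad \sigma=1-\alpha.
\]
Implicit constants depend only on $\alpha$, and $n$ is large. We write $\{x\}$ for the fractional part of $x$ and $\|x\|$ for its distance to the nearest integer. Chernoff's and Janson's inequalities are used in the form given in~\cite[Chapter 2]{JLR}.

\section{The approximation sequence}\label{sec:sequence}

In this section $\alpha$ is irrational.

\subsection{Records and costs}

Let $a_j/q_j$ be the convergents of $\alpha$, with $a_0/q_0=0/1$. We use standard facts from~\cite{Khinchin}. Consecutive convergents differ by $1/(q_jq_{j+1})$, and
\begin{equation}\label{eq:cf}
\frac1{2q_{j+1}}<|q_j\alpha-a_j|<\frac1{q_{j+1}},\qquad \|e\alpha\|>\frac1{2q_j}\quad\text{for }1\le e<q_j.
\end{equation}
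The \emph{lower fractions} are the fractions $\frac{a_j+ha_{j+1}}{q_j+hq_{j+1}}$ with $j$ even, $h\ge0$ and $q_j+hq_{j+1}<q_{j+2}$. List them as $v_m/r_m$ with $1=r_1<r_2<\dots$, and call the denominators $r_m$ \emph{records}. These fractions increase to $\alpha$ and satisfy $v_{m+1}r_m-v_mr_{m+1}=1$. The numbers $\eps(r_m):=\alpha r_m-v_m$ strictly decrease from $\alpha$ to $0$. Define the non-decreasing function
\[
F(t)=\frac1{\alpha-v_m/r_m}\qquad\text{for }r_m\le t<r_{m+1}.
\]

A \emph{cost} is a positive number $y=\alpha e-v$ with integers $e\ge1$ and $v\ge0$. Its \emph{size} is $\langle y\rangle=e$. Sizes add when costs are added.

\begin{lemma}\label{lem:parts}
\begin{enumerate}[(i)]
\item Every cost $y$ is a sum of numbers $\eps(r)$, where $r$ runs over a multiset of records taking at most two consecutive values. We call these records the \emph{parts} of $y$. All parts are at most $t$ if and only if $\langle y\rangle/y\le F(t)$.
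\item $F(t)\ge tq_j/2$ whenever $t\ge2q_j$. In particular $F(t)/t\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The number $v/e=\alpha-y/\langle y\rangle$ lies between two consecutive lower fractions. Their vectors $(v_m,r_m)$ and $(v_{m+1},r_{m+1})$ form a basis of $\mathbb Z^2$, so $(v,e)$ is a non-negative integer combination of them. It involves no record beyond $r_{m'}$ exactly when $v/e\le v_{m'}/r_{m'}$.

(ii) Let $r_m=q_{j'}+hq_{j'+1}\le t<r_{m+1}=r_m+q_{j'+1}$. The convergent $a_{j'+1}/q_{j'+1}>\alpha$ exceeds $v_m/r_m$ by $1/(r_mq_{j'+1})$. Hence $F(t)\ge r_mq_{j'+1}\ge\frac t2\min(r_m,q_{j'+1})$. Since $q_{j'+2}>t$, we have $j\le j'+1$. If $j\le j'$, the minimum is clearly at least $q_j$. If $j=j'+1$, this follows from $r_m>t-q_j\ge q_j$.
\end{proof}

\subsection{Properties}

Let $b_i$ be the denominator of $\beta_i$, and put
\[
\gamma_i=\alpha-\beta_i,\qquad \lev(t)=\min\{i:\ b_i\ge t\}.
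\]
We call $\lev(t)$ the \emph{level} of $t$. By (i) below, $1/\gamma_i=F(b_i)$, and $\kappa_\alpha(x)$ is the level of the largest $q_j\le x$ with $j$ even.

\begin{lemma}\label{lem:beta}
\begin{enumerate}[(i)]
\item The numbers $\beta_i$ are well defined and form a strictly increasing sequence of lower fractions. Moreover, $r_m\le b_{i+1}$ if and only if $v_m-1\le\beta_ir_m$.
\item Every record $r\le1/\gamma_i$ is at most $b_{i+1}$. Hence $1/\gamma_{i+1}\ge F(1/\gamma_i)$ and $\gamma_{i+1}/\gamma_i\to0$.
\item $b_{i+1}\le2F(b_i)$ for all large $i$.
\item If $r>1$ is a record, then all parts of the cost $1+\eps(r)$ have level less than $\lev(r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose that $\beta_i=v_l/r_l$, and put $f(v,e)=v-\beta_ie$. The values $f(v_m,r_m)$ are non-positive for $m\le l$. For $m\ge l$ they strictly increase to infinity, and $f(v_{l+1},r_{l+1})=1/r_l\le1$. Let $m$ be the last index with $f(v_m,r_m)\le1$. If $v_m/r_m<v/e<\alpha$, then $\alpha e-v$ has a part beyond $r_m$ and no part before $r_m$, so $f(v,e)>1$. Thus $\beta_{i+1}=v_m/r_m$.

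(ii) For every record, $v_m-\beta_ir_m<\gamma_ir_m$. Now use (i) and Lemma~\ref{lem:parts}(ii).

(iii) We have $b_{i+1}(\gamma_i-\gamma_{i+1})\le1$, and $\gamma_{i+1}\le\gamma_i/2$ for large $i$.

(iv) Let $i=\lev(r)$. By (i), $1+\eps(r)\ge\gamma_{i-1}r$. This cost has size $r$, so its parts are at most $b_{i-1}$ by Lemma~\ref{lem:parts}(i).
\end{proof}

The next lemma measures the delay caused by a good approximation from above.

\begin{lemma}\label{lem:slow}
Let $j$ be odd and large. Then, for every record $r$,
\[
\lev(q_{j+1})-\lev(q_{j-1})\ge\frac{\ln(q_{j+1}/q_{j-1})}{\ln(q_j+1)}-1,\qquad
\lev(r)-\lev(q_{j-1})\le\frac{\ln r}{\ln(q_j/2)}+2.
\]
The first inequality holds for every odd $j\ge3$.
\end{lemma}

\begin{proof}
Put $g_i=a_j/q_j-\beta_i$. Then $g_i-g_{i+1}\le1/b_{i+1}\le q_jg_{i+1}$, so $g_{i+1}\ge g_i/(q_j+1)$. For $i=\lev(q_{j-1})-1$ we have $g_i\ge1/(q_{j-1}q_j)$. For $i=\lev(q_{j+1})$ we have $g_i\le1/(q_jq_{j+1})$. This gives the first inequality.

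For $i=\lev(q_{j-1})$ we have $1/\gamma_i\ge q_{j-1}q_j\ge2q_j$. By Lemmas~\ref{lem:parts}(ii) and~\ref{lem:beta}(ii), each further step multiplies $1/\gamma_i$ by at least $q_j/2$. Once $1/\gamma_i\ge r$, we have $\lev(r)\le i+1$.
\end{proof}

\section{Definable sets}\label{sec:sets}

In this section $\alpha\in(0,1)$ is arbitrary. We uncover $\bG$ gradually. The choice of the next pairs to expose depends only on what has been seen, so the unexposed pairs remain independent. Formulas may depend on $n$ and on $\bG$. They may use a tuple of vertices as \emph{parameters}, whose length will always be bounded by a constant.

\subsection{Reserves and patterns}

\begin{definition}
A \emph{reserve of depth $d$} consists of pairwise disjoint sets of vertices, a \emph{pool} $J$ and some \emph{classes}, with two properties. First, the sets are determined by the pairs exposed so far, and no pair inside their union has been exposed. Second, each set is the set of solutions of a formula of depth at most $d$.

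The reserve has \emph{precision} $\xi$ if $|J|\ge(1-\xi)n$ and every class $O$ is labelled with a number $\theta\in(0,1]$, its \emph{cost}, such that $|O|=(1\pm\xi)n^{1-\theta}$.
\end{definition}

A vertex can always be moved from the pool to a class of cost $1$ by making it a parameter.

\begin{definition}
A \emph{pattern} is a rooted tree whose nodes are \emph{joints} and \emph{slots}. The root is a joint and the leaves are slots. No two joints are adjacent, and no slot is adjacent to two joints. Each slot $t$ has a cost $\theta_t\in(0,1]$, and $\theta_t=0$ for joints. The \emph{weight} of a node is defined by
\[
w(t)=\theta_t-\sigma+\sum_{c\text{ child of }t}w(c).
\]
The pattern is \emph{admissible} if $w(t)\ge\lambda$ for all nodes except the root, and $w(t)\le\alpha-\lambda$ for all nodes except the leaves. Its \emph{cost} is the total weight of the children of the root.
\end{definition}

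An \emph{assignment} $\tau$ is a pattern together with a choice of a class of cost $\theta_t$ for every slot $t$. Consider the homomorphisms of the tree into $\bG$ that send the joints into $J$ and every slot into its class. Let $B(\tau)$ be the set of images of the root.

\begin{lemma}\label{lem:patterns}
Take a reserve of precision $\xi$, where $\exp(-L^{1/3}/4)\le\xi\le\exp(-L^{1/4})$, and a family of admissible patterns. Allot to every slot some classes of its cost, with no class allotted twice. Fix a set of assignments that use allotted classes. Suppose that the numbers of assignments and of nodes are at most $K\le\exp(L^{1/5})$.

Then, with probability $1-O(1/n)$, the pool $J\setminus\bigcup_\tau B(\tau)$ and the classes $B(\tau)\setminus\bigcup_{\tau'\ne\tau}B(\tau')$ form a reserve of precision $O(K^2\xi)$. The class obtained from $\tau$ has the cost of its pattern.
\end{lemma}

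\begin{proof}
The \emph{domain} of a joint is $J$, and the domain of a slot is the union of its allotted classes. Let $B_t(\tau)$ be the set of those vertices of $J$ (for a joint), or of the assigned class (for a slot), that have a neighbor in $B_c(\tau)$ for every child $c$ of $t$. For the root this set is $B(\tau)$.

Process the nodes from the leaves up. At $t$, expose the pairs between the domain of $t$ and the domains of its children. By the conditions on adjacency of joints, different tree edges give disjoint sets of pairs, and no pair inside $J$ is exposed. So, given the past, each size below is a binomial random variable.

Put $m_t=n^{\alpha-w(t)}$. Unless $t$ is a leaf, $m_t\ge\exp(L^{1/3})$. By Chernoff's inequality and the union bound, we may assume that all sizes considered at $t$ are within $\xi m_t$ of their conditional means.

Suppose inductively that $|B_c(\tau)|\sim m_c$ for the children $c$. Since $pm_c=n^{-w(c)}\le\xi$, a vertex has a neighbor in $B_c(\tau)$ with probability $(1+O(\xi))p|B_c(\tau)|$. These events are independent for different children, and $n^{1-\theta_t}\prod_cn^{-w(c)}=m_t$. Each node thus contributes a factor $1+O(\xi)$, and $|B_t(\tau)|=(1+O(K\xi))m_t$.

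Next let $\tau,\tau'$ have the same pattern and differ in the subtree of $t$. Put $o_t=|B_t(\tau)\cap B_t(\tau')|/m_t$. If they differ at $t$, then $o_t=0$. Otherwise they differ in the subtree of some child $c$. A vertex has neighbors in both $B_c(\tau)$ and $B_c(\tau')$ with probability at most
\[
p\,|B_c(\tau)\cap B_c(\tau')|+p^2|B_c(\tau)||B_c(\tau')|\le pm_c\,(o_c+O(\xi)).
\]
Hence $o_t\le(1+O(K\xi))o_c+O(\xi)$. As $K^2\xi=o(1)$, we get $o_t=O(K\xi)$ at the root.

If $\tau$ and $\tau'$ have different patterns, then the two conditions at the roots are independent, and each has probability at most $2n^{-\lambda}$. So $|B(\tau)\cap B(\tau')|=O(\xi)|B(\tau)|$. Finally, $|B(\tau)|\le2n^{1-\lambda}$. Summing over at most $K$ assignments proves the lemma.
\end{proof}

We start with the pool $[n]$ and precision $\exp(-L^{1/3}/4)$, and we apply the lemma $O(\ln L)$ times. The precision therefore stays below $\exp(-L^{1/4})$, and w.h.p.\ all applications succeed. We do not mention the precision again. Note that if all patterns are stars, then the depth grows by $1$.

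\begin{lemma}\label{lem:base}
Fix a finite list of numbers $y=\alpha e-v\in(0,1)$ with integers $e\ge1$ and $v$, repetitions allowed. W.h.p.\ there is a reserve of bounded depth whose classes have these costs.
\end{lemma}

\begin{proof}
We use induction on the largest $e$. Write $y=h\alpha+y'$ with an integer $h\ge0$ and $0<y'\le\alpha$. Take a star with $h$ leaves of cost $1$ and one leaf of cost $\sigma+y'$. It is admissible and has cost $y$. If $y'=\alpha$, all leaves can be parameters. Otherwise $v\ge1$, and $\sigma+y'=\alpha(e-h-1)-(v-1)\in(0,1)$ is covered by the induction hypothesis. Apply Lemma~\ref{lem:patterns} with one star for each entry of the list.
\end{proof}

\subsection{Defining the graph}

A vertex has a neighbor in a class $O$ with probability about $p|O|$, as long as this number is small. Once it is close to $1$ on the scale of powers of $n$, the whole graph can be defined.

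\begin{lemma}\label{lem:finish}
Suppose that w.h.p.\ there is a reserve of depth $d$ with $|J|\sim n$ and with three classes $O$ satisfying $\exp(-2L^{1/3})\le p|O|\le3$. Then w.h.p.\ $D(\bG)\le d+O(\log^*n)$.
\end{lemma}

\begin{proof}
Say that a vertex has \emph{color} $O$ if it has a neighbor in $O$. If $\omega\le p|O|\le3$ and $\omega=o(1)$, then having and not having this color both have probability at least $\omega/2$.

\textbf{Step 1: many classes.} Given $h+1$ such classes, split one of them into $2^h$ sets according to the colors given by the other $h$. These sets are the classes of a new reserve with the same pool, and the depth grows by $1$. By Chernoff's inequality they satisfy $\omega^{2(h+1)}\le p|O|\le3$, provided that $\omega^{2(h+1)}=n^{-o(1)}$.

Repeat this, each time with the largest available $h\le\lceil\log_2(3L)\rceil$, until there are $3L$ classes. This takes $O(\log^*n)$ rounds, and the product of the numbers $2(h+1)$ is at most $\ln^3L$. So we end with $\omega=\exp(-L^{2/5})$.

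\textbf{Step 2: classes of size about $1/p$.} Put $h_0=\lfloor\sqrt L\rfloor$. Every combination of values of the first $h_0$ colors has probability at least $(\omega/2)^{h_0}>n^{-\sigma}$. Extend it by prescribing the less likely value of further colors, one at a time, until its probability is at most $n^{-\sigma}$. At most $\log_2n$ further colors are needed.

We obtain $2^{h_0}$ disjoint events with probabilities in $[\omega n^{-\sigma}/2,\,n^{-\sigma}]$. Since $2^{h_0}\omega\gg L^2$, some of them can be grouped into $\lceil L^2\rceil$ disjoint events with probabilities in $[n^{-\sigma},2n^{-\sigma}]$. W.h.p.\ the corresponding subsets of $J$ have sizes in $[\frac1{2p},\frac3p]$. Make them the classes of a new reserve, with pool $J'$ consisting of the rest of $J$.

\textbf{Step 3: most vertices.} A vertex of $J'$ has each new color independently, with probability bounded away from $0$ and $1$. Two vertices agree on all colors with probability $\exp(-\Omega(L^2))$. Hence w.h.p.\ every vertex of $J'$ is the unique solution of a formula of depth $d+O(\log^*n)$. We call such vertices \emph{named}.

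\textbf{Step 4: all vertices.} By Chernoff's inequality, w.h.p.\ the following three statements hold. All degrees are at least $0.9np$. Any two vertices have fewer than $np/2$ common neighbors. For all sets $X,Z$, at most $2p|X||Z|+6(|X|+|Z|)L$ edges have one end in $X$ and the other in $Z$.

Let $Z$ be the set of unnamed vertices, so $|Z|=o(n)$. A vertex with at least $np/2$ named neighbors is their only common neighbor, so it is named with one more quantifier. Let $Z'\subseteq Z$ consist of the vertices that remain unnamed. Each has at least $0.4np$ neighbors in $Z$. Therefore $0.2np|Z'|\le2p|Z||Z'|+12|Z|L$, and $|Z'|=O(|Z|L/n^{\sigma})$. After $O(1)$ repetitions, every vertex $u$ is the unique solution of some formula $\varphi_u$.

Now take the sentence stating that there are parameters for which every $\varphi_u$ has a solution, every vertex satisfies some $\varphi_u$, and any solutions of $\varphi_u$ and $\varphi_{u'}$ are equal or adjacent exactly when $u$ and $u'$ are. It defines $\bG$ and has depth $d+O(\log^*n)$.
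\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rational}]
If $\alpha=a/b$, then $\sigma=\alpha(b-1)-(a-1)$. Lemma~\ref{lem:base} gives three classes of cost $\sigma$, that is, with $p|O|\sim1$. Lemma~\ref{lem:finish} then gives the upper bound.

The lower bound is the counting argument of~\cite{KPSV}. Sentences of depth $k$ split all graphs into at most $T(k)$ equivalence classes, where $T(k)$ is a tower of height $O(k)$~\cite[Section 2.2]{Spencer}. So at most $T(k)$ isomorphism types have logical depth at most $k$. Conditioned on a typical number of edges, every isomorphism type has probability less than $1/n$. Hence w.h.p.\ $T(\bD_\alpha)\ge\sqrt n$.
\end{proof}

\section{The general upper bound}\label{sec:upper}

From now on $\alpha$ is irrational. Put
\[
\ell=\lceil4/\sigma\rceil,\quad C_0=\lceil32/\alpha\rceil,\quad C_1=2\ell C_0,\quad C_2=2C_1/\sigma,\quad C_3=(6C_0C_1)^2+2C_2,
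\]
and let $I=[\sigma/2,\,1-\alpha/2]$ and $N(s)=\lceil2^{s^{1/10}}\rceil$. By Lemma~\ref{lem:parts}(ii),
\begin{equation}\label{eq:F}
F(t/C_3)\ge C_2t\qquad\text{for all large }t.
\end{equation}
An \emph{$s$-reserve} is a reserve that has $N(s)$ classes of cost $y$ for every cost $y\in I$ with $s/C_1\le\langle y\rangle\le C_1s$. The next proposition passes from one scale to a larger one.

\begin{prop}\label{prop:step}
Let $s$ be larger than a suitable constant, and let $C_3s\le s^+\le\min\{\exp(s^{1/20}),L\}$. From an $s$-reserve of depth $d$ we obtain, with probability $1-O(1/n)$, an $s^+$-reserve
\begin{enumerate}[(a)]
\item of depth $d+1$, if $F(s)\ge C_2s^+$ and $\eps(r)\ge\lambda$ for all records $r\le s$;
\item of depth $d+\ell+1+\lev(s^+)-\lev(s)$, if $s$ is a record and $\|e\alpha\|\ge\lambda$ for all $1\le e<s^+$.
\end{enumerate}
\end{prop}

\subsection{Proof of Proposition~\ref{prop:step}}

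A \emph{target} is a cost $y\in I$ with $s^+/C_1\le\langle y\rangle\le C_1s^+$. Then $\langle y\rangle\ge C_0s$ and $\langle y\rangle/y\le C_2s^+$. By Lemma~\ref{lem:parts}(i), its parts are at most $s$ in case (a). By~\eqref{eq:F}, they are less than $s^+$ in case (b). We build an admissible pattern for each target.

\medskip
\textbf{Summands.} Let $y\le2$ be a cost with $\langle y\rangle\ge C_0s$. We write $y$ as a sum of costs, its \emph{summands}, in one of two ways.

Suppose first that all parts of $y$ are at most $s$. Distribute the copies of each part as evenly as possible among $g=\lfloor\langle y\rangle/(3s)\rfloor\ge C_0/4$ groups. The summands are the totals of the groups, which we call \emph{bundles}. The size of a bundle differs from $\langle y\rangle/g\in[3s,4s]$ by less than $2s$, so it lies in $[s,6s]$. The largest part $r$ satisfies $F(r)\ge\langle y\rangle/y\ge s$. Hence, for large $s$, both values of the parts are large and have $\eps\le\alpha/8$. So a bundle is at most $2/g+\alpha/4\le\alpha/2$.

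Otherwise we are in case (b). Since $s$ is a record and the parts are consecutive records, all parts are at least $s$. The summands are then the numbers $\eps(r)$ for the parts $r$.

In both cases every summand $x$ that arises below lies in $[\lambda,\alpha/2]$ and has size at least $s$. We call $x$ \emph{basic} if $\langle x\rangle\le C_0s$. A non-basic summand equals $\eps(r)$ for a record $r>C_0s$, and we go on to split $1+\eps(r)$ into summands. There are at least two of them. By Lemma~\ref{lem:beta}(iv), each is larger than $\eps(r)$, and each has size less than $r$.

\medskip
\textbf{Branches and links.} For every summand $x$ we define two pieces of a pattern. A \emph{branch} hangs from a joint. A \emph{link} connects an upper joint to a lower joint.

Let $x$ be basic, of size $e$. Its branch is a single slot of cost $\sigma+x\in I$, which has size $e-1$. Its link is a path with $\ell$ inner slots, whose costs satisfy
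\begin{equation}\label{eq:link}
\theta_1,\dots,\theta_\ell\in(\sigma/2,\sigma),\qquad \sum_{i=1}^\ell(\theta_i-\sigma)=x-\alpha,
\end{equation}
and have sizes in $[e/(2\ell),e]$. To find these costs, note that their average has to be $\bar\theta=\sigma-(\alpha-x)/\ell\in[3\sigma/4,\,\sigma-\alpha/(2\ell)]$. As $\alpha$ is irrational and $e$ is large, there is an integer $e'\in[e/(2\ell),\,e/\ell-2]$ with $\{e'\alpha\}$ as close to $\bar\theta$ as we wish. Put $\theta_1=\dots=\theta_{\ell-1}=\{e'\alpha\}$ and determine $\theta_\ell$ from~\eqref{eq:link}. Then $\theta_\ell$ is close to $\bar\theta$ and has size $e-\ell-1-(\ell-1)e'\in[e/\ell,e]$. All these costs are available in the $s$-reserve.

Let $x=\eps(r)$ be non-basic, and let $x_1,\dots,x_h$ be the summands of $1+x$.
\begin{itemize}
\item The branch of $x$ is a link of $x_1$ leading down to a new joint $z$, from which branches of $x_2,\dots,x_h$ hang.
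\item The link of $x$ is a link of $x_1$ leading down to a new joint $z$, followed by a link of $x_2$ from $z$ to the lower joint. Branches of $x_3,\dots,x_h$ hang from $z$.
\end{itemize}
The pattern of a target is a root with branches of all its summands. In case (a) it is a star.

\begin{claim}\label{cl:weights}
A branch of $x$ contributes $x$ to the weight of its joint. If the lower joint of a link of $x$ has weight $\alpha-\rho$ with $\lambda\le\rho\le x-\lambda$, then the link contributes $x-\rho$ to the weight of its upper joint. In both cases all inner nodes have weights in $[\lambda,\alpha-\lambda]$.
\end{claim}

\begin{proof}
A basic branch has weight $x$. Along a basic link the weights decrease from $\alpha-\rho$ to $x-\rho$, by~\eqref{eq:link}. For non-basic $x$ we use induction on the size.

In the branch, the joint $z$ has weight $-\sigma+(1+x-x_1)=\alpha-\rho$ with $\rho=x_1-x>0$. Here $\rho\ge\|(r-\langle x_1\rangle)\alpha\|\ge\lambda$ and $x_1-\rho=x\ge\lambda$. So the link of $x_1$ contributes $x$.

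In the link, we have $\rho\le x_2-\lambda$ because $x_2>x$. The joint $z$ therefore has weight $-\sigma+(1+x-x_1)-\rho=\alpha-\rho'$ with $\rho'=\rho+x_1-x$. Since $\rho'\ge\lambda$ and $x_1-\rho'=x-\rho\ge\lambda$, the link of $x_1$ contributes $x-\rho$.
\end{proof}

So the pattern of a target $y$ is admissible and has cost $y$.

\medskip
\textbf{Depth.} Given an assignment, the existence of a homomorphic image of a branch or link with prescribed ends is expressed by a formula. For a basic summand its depth is at most $d+\ell$. For a non-basic one we quantify $z$, require $z\in J$, and take the conjunction of the formulas for $x_1,\dots,x_h$. This adds $1$ to the depth.

By Lemma~\ref{lem:beta}(iv) and induction, the depth for a record $r\ge s$ is at most $d+\ell+1+\lev(r)-\lev(s)$. This gives the depth stated in (b). In case (a) the depth is $d+1$.

\medskip
\textbf{Counting classes.} There are at most $C_1s^+$ targets, and each pattern has at most $C_1s^+$ slots. Put $M=\lfloor\sqrt{N(s)}\rfloor$. Since $s^+\le\exp(s^{1/20})$, we have $(C_1s^+)^2M\le N(s)$. So we can allot $M$ classes to every slot, with no class allotted twice.

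The sizes of the basic summands in a pattern add up to the size of its target. Hence the pattern has at least $s^+/(C_0C_1s)$ slots. As $s^+/s\ge(6C_0C_1)^2$, the number of its assignments is at least
\[
M^{s^+/(C_0C_1s)}\ge2^{s^{1/10}s^+/(3C_0C_1s)}\ge2^{2(s^+)^{1/10}}\ge N(s^+).
\]
Choose $N(s^+)$ assignments for each target and apply Lemma~\ref{lem:patterns}. Its bound on $K$ holds because $s^+\le L$. \qed

\subsection{Proof of the upper bound in Theorem~\ref{thm:main}}

Let $q$ be the largest $q_j\le L^{1/3}$ with $j$ even. Then $q\to\infty$ and $\lev(q)=\kappa_\alpha(L^{1/3})$. By~\eqref{eq:cf},
\begin{equation}\label{eq:q}
\|e\alpha\|>\frac1{2q}\ge\lambda\qquad\text{for }1\le e<q.
\end{equation}

\begin{claim}\label{cl:exact}
For every $s\le q$, w.h.p.\ there is an $s$-reserve of depth $\lev(s)+O(\log^*n)$.
\end{claim}

\begin{proof}
We choose the scales backwards. Given a large scale $s^+\le q$, put $s'=\lceil\ln^{20}s^+\rceil$ and let $r$ be the least record with $r\ge s'$. If $r\le s^+/C_3$, the previous scale is $r$, and Proposition~\ref{prop:step}(b) applies by~\eqref{eq:q}. Otherwise the previous scale is $s'$. There is then no record in $[s',s^+/C_3]$, so $F(s')=F(s^+/C_3)\ge C_2s^+$, and Proposition~\ref{prop:step}(a) applies.

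Two backward steps bring $s^+$ down to at most $s'$. Indeed, if the first step goes to $r$, then the second goes either to $\lceil\ln^{20}r\rceil$ or to a record smaller than $r$, and all such records are below $s'$. So after $O(\log^*n)$ steps the scale is bounded, and Lemma~\ref{lem:base} applies. The differences of levels telescope.
\end{proof}

Let $q^*$ be the least positive integer such that $x^*:=\alpha q^*-v\in(-1/L,\lambda)$ for some integer $v$. By~\eqref{eq:q}, $q^*\ge q$. All records $r<q^*$ have $\eps(r)\ge\lambda$. If $q_j$ is the largest convergent denominator not exceeding $L$, then $q^*\le q_j$ by~\eqref{eq:cf}. For odd $j$, the record following $q_{j-1}$ is $q_{j-1}+q_j$. So for either parity,
\[
\lev(q^*)\le\kappa_\alpha(L)+1.
\]

Put $s_0=q^*$. As long as $s_h>q$, let $s_{h+1}$ be the least integer with $s_{h+1}\ge\ln^{20}s_h$ and $F(s_{h+1})\ge C_2s_h$. By~\eqref{eq:F}, $s_{h+1}\le s_h/C_3$. Thus Proposition~\ref{prop:step}(a) leads from $s_{h+1}$ to $s_h$ with one quantifier.

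We count these steps. At most $O(\log^*n)$ of them have $s_{h+1}=\lceil\ln^{20}s_h\rceil$. Suppose that the step from $s_{h+1}$ to $s_{h+2}$ is not of this kind, and let $i=\lev(s_{h+2})$. By Lemma~\ref{lem:beta}(iii) and the minimality of $s_{h+2}$,
\[
b_i\le2F(b_{i-1})\le2F(s_{h+2}-1)<2C_2s_{h+1}\le s_h.
\]
So $\lev(s_h)>\lev(s_{h+2})$. Taking the steps in pairs, we see that there are at most
\[
2(\lev(q^*)-\lev(q))+O(\log^*n)\le2\Delta(n)+O(\log^*n)
\]
of them. The last scale is covered by Claim~\ref{cl:exact}. We thus get a $q^*$-reserve of depth
\[
\kappa_\alpha(L^{1/3})+2\Delta(n)+O(\log^*n)=\kappa_\alpha(L)+\Delta(n)+O(\log^*n).
\]
Each step multiplies the scale by at least $2$, so Lemma~\ref{lem:patterns} was used $O(\ln L)$ times.

The cost $\sigma+x^*\in I$ has size $q^*-1$, so the reserve has at least three classes of this cost. They satisfy $p|O|\sim n^{-x^*}\in(\exp(-L^{1/3}),\exp(1))$. Lemma~\ref{lem:finish} gives the upper bound on $\bD_\alpha$. Finally, $\bk_\alpha\le\bD_\alpha$ because w.h.p.\ the two samples have different numbers of edges. \qed

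\section{A lower bound for every $\alpha$}\label{sec:lower}

Keep $q$ as in Section~\ref{sec:upper}, and put $k=\lev(q)-2$. We have to show that w.h.p.\ $\bk_\alpha>k$. Since $q$ is a record and $b_{k+1}<q$, Lemma~\ref{lem:beta}(ii) gives
\begin{equation}\label{eq:gamma}
\gamma_i>1/q\ge L^{-1/3}\qquad\text{for all }i\le k.
\end{equation}
By the same lemma there is a constant $c\in(0,1]$ with $\gamma_{i-1}\ge(1+c)\gamma_i$ for all $i\ge1$. In particular $k=O(\ln L)$. Put $\mu=\lambda/2$.

\subsection{Extensions and the closure}

For vertex sets $U\subseteq X$ in a graph, let $v(X/U)=|X\setminus U|$, and let $e(X/U)$ count the edges inside $X$ that are not inside $U$. Put
\[
\delta_\beta(X/U)=v(X/U)-\beta e(X/U),\qquad \delta=\delta_\alpha.
\]
These quantities are additive along chains of sets. A set $U$ is \emph{$i$-closed} if $\delta_{\beta_i}(X/U)>0$ for all $X\supsetneq U$ with $|X|\le L$. A graph $H$ on a set $W\supseteq U$ is \emph{safe over $U$} if
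\[
\delta(X/U)\ge\mu\max\{v(X/U),e(X/U)\}\qquad\text{for all }U\subseteq X\subseteq W.
\]
The next lemma is deterministic. It is where the recursion~\eqref{eq:beta} enters.

\begin{lemma}\label{lem:closure}
Let $1\le i\le k$. Let $U$ be an $i$-closed set in a graph $G$ with $|U|+1\le L$, and let $x\notin U$. Then there is an $(i-1)$-closed set $W\supseteq U\cup\{x\}$ such that $|W|\le|U|+q+1$ and $G[W]$ is safe over $U$.
\end{lemma}

\begin{proof}
Write $\beta=\beta_{i-1}$. Among the sets $W\supseteq U\cup\{x\}$ with $|W|\le L$, take a largest one that minimizes $\delta_\beta(W/U)$. It is $(i-1)$-closed, and $\delta_\beta(W/U)\le1$. If $e(W/U)=0$, then $W=U\cup\{x\}$ and we are done.

Otherwise choose $U\subsetneq X\subseteq W$ with the least ratio $\rho=v/e$, where $v=v(X/U)$ and $e=e(X/U)$. As $U$ is $i$-closed, $\rho>\beta_i>\beta$. We have $\delta_\rho(X/U)=0\le\delta_\rho(W/U)$. Hence $\delta_\beta(W/X)\ge\delta_\rho(W/X)\ge0$, and so
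\[
v-\beta e=\delta_\beta(X/U)\le\delta_\beta(W/U)\le1.
\]
If $\rho<\alpha$, then~\eqref{eq:beta} gives $\rho\le\beta_i$, a contradiction. Thus $\rho>\alpha$.

It follows that $\gamma_{i-1}e<1$, so $e<q$ by~\eqref{eq:gamma}. By~\eqref{eq:q}, $\rho-\alpha\ge1/(2q^2)\ge\mu$. Every intermediate set therefore has ratio at least $\alpha+\mu$, which implies safety. In the same way $e(W/U)<q$, and hence $v(W/U)\le q+1$.
\end{proof}

A \emph{copy of $H$ over $U$} in $\bG$ is an injection of $W$ into $[n]$ that fixes $U$ and sends every edge of $H$ not inside $U$ to an edge. It is \emph{generic} if its image is $(i-1)$-closed and spans no further edges, apart from those inside $U$.

\begin{lemma}\label{lem:generic}
W.h.p.\ the following holds in $\bG$. For every $1\le i\le k$, every $i$-closed set $U$, and every graph $H$ on at most $L$ vertices that is safe over $U$, there is a generic copy of $H$ over $U$.
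\end{lemma}

\begin{proof}
There are $\exp(O(L^2))$ choices of $i$, $U$, $H$ and of the graph $H^+$ introduced below. So it suffices to prove each estimate with failure probability $\exp(-\Omega(L^3))$. Edges inside $U$ play no role. Put $Q=n^{\delta(W/U)}$, where $W=V(H)$.

\textbf{All copies.} The number $\mathbf Y$ of copies has mean $(1-o(1))Q$. If $e(W/U)=0$, it is not random. Otherwise let $\bar\Delta$ be the expected number of ordered pairs of copies that share an edge. Classify these pairs by the set $X\supsetneq U$ of vertices that the second copy sends into the image of the first. By safety,
\[
\frac{\bar\Delta}{Q^2}\le\sum_{X\supsetneq U}L^{v(X/U)}n^{-\delta(X/U)}\le\sum_{v\ge1}(L^2n^{-\mu})^v\le\exp(-L^{1/4}).
\]
Janson's inequality gives $\mathbb P(\mathbf Y\le\mathbb E\mathbf Y/2)\le\exp(-(\mathbb E\mathbf Y)^2/(8\bar\Delta))\le\exp(-L^3)$.

\textbf{Obstructions.} Consider graphs $H^+\supseteq H$ on sets $W^+\supseteq W$ with $|W^+|\le L$, and write $\delta^+$, $e^+$ for quantities computed in $H^+$. Call $H^+$ an \emph{obstruction} if
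\begin{enumerate}[(1)]
\item it has $m\ge1$ edges that are not in $H$, none of them inside $U$;
\item $\delta^+_{\beta_i}(X/U)\ge0$ for all $U\subseteq X\subseteq W^+$;
\item $\delta^+_{\beta_{i-1}}(W^+/X)\le0$ for all $W\subseteq X\subseteq W^+$.
\end{enumerate}
If $U$ is $i$-closed, every non-generic copy extends to a copy of an obstruction. Indeed, if the image spans an extra edge, take the subgraph of $\bG$ induced by the image. Otherwise take the subgraph induced by a minimal set witnessing that the image is not $(i-1)$-closed. Condition (3) follows from minimality, and (2) holds because $U$ is $i$-closed.

By (3), $|W^+\setminus W|\le\beta_{i-1}m\le m$. So there are at most $L^{3m}$ obstructions with a given $m$. We claim that, for all $U\subseteq X\subseteq W^+$,
\begin{equation}\label{eq:gain}
T:=\delta(W/U)-\delta^+(W^+/X)\ \ge\ \frac{c\mu}5\,\big(m+v(X/U)\big).
\end{equation}
Put $X_1=X\cap W$, and let $v_1=v(X_1/U)$ and $e_1=e(X_1/U)$, computed in $H$. By (3),
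\[
\delta^+(W^+/X)=\delta^+(W^+/W\cup X)+\delta^+(W\cup X/X)\le\delta(W/X_1).
\]
Hence $T\ge\delta(X_1/U)\ge\mu\max\{v_1,e_1\}$. On the other hand, $\delta^+(W^+/U)\le\delta(W/U)-\gamma_{i-1}m$. By (2), $\delta^+(X/U)\ge-\gamma_ie^+(X/U)\ge-\gamma_i(e_1+m)$. Therefore
\[
T\ge\gamma_{i-1}m-\gamma_i(e_1+m)\ge\gamma_i(cm-e_1).
\]
Use the first bound if $e_1\ge cm/2$ and the second otherwise. As $\gamma_i\ge\mu$, both give $T\ge c\mu m/2$. Together with $T\ge\mu v_1$ and $v(X/U)\le v_1+m$, this proves~\eqref{eq:gain}.

\textbf{Copies of obstructions.} Let $\mathbf Z$ count the copies of a fixed obstruction over $U$, and put $h=\lceil L^3\rceil$. To bound $\mathbb E\mathbf Z^h$, choose $h$ copies one after another. For each, let $X$ consist of $U$ and the vertices sent into earlier images. The edges not inside $X$ are new. By~\eqref{eq:gain},
\[
\mathbb E\mathbf Z^h\le\Big(\sum_X(hL)^{v(X/U)}n^{\delta^+(W^+/X)}\Big)^h\le\big(2Qn^{-c\mu m/5}\big)^h.
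\]
By Markov's inequality, $\mathbf Z\le6Qn^{-c\mu m/5}$ with probability at least $1-3^{-h}$.

The number of non-generic copies is then at most $6Q\sum_{m\ge1}(L^3n^{-c\mu/5})^m=o(Q)$, while $\mathbf Y\ge Q/3$. So a generic copy exists.
\end{proof}

\subsection{Look-ahead strategy}

In the Ehrenfeucht--Fra\"{\i}ss\'e game on two graphs, in each round Spoiler marks a vertex in one graph and Duplicator marks a vertex in the other. Duplicator wins if the marked vertices define a partial isomorphism. She has a winning strategy in $k$ rounds if and only if no sentence of depth at most $k$ distinguishes the graphs~\cite{Ehrenfeucht}.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
W.h.p.\ both samples satisfy Lemma~\ref{lem:generic}. W.h.p.\ the empty set is also $k$-closed in both. Indeed, by~\eqref{eq:gamma}, the probability that some set of $v\le L$ vertices spans $e=\lceil v/\beta_k\rceil$ edges is at most
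\[
\sum_{v\ge1}n^v(L^2p)^e\le\sum_{v\ge1}(L^2n^{-\gamma_k})^v=o(1).
\]

Duplicator maintains the following invariant. With $i$ rounds left, there are $i$-closed sets $U_1,U_2$ in the two graphs, of size at most $(k-i)(q+1)$, and an isomorphism between the subgraphs they induce. The sets contain the marked vertices, and the isomorphism matches them. Note that $k(q+1)=o(L)$. Initially both sets are empty.

Suppose that Spoiler marks $x$, say in the first graph. If $x\in U_1$, Duplicator follows the isomorphism; an $i$-closed set is also $(i-1)$-closed. Otherwise she takes the set $W$ given by Lemma~\ref{lem:closure}. By Lemma~\ref{lem:generic}, the second graph contains a generic copy of $\bG_n^1[W]$ over $U_2$. She marks the image of $x$, and the invariant holds for $i-1$. Thus she wins, and
\[
\bk_\alpha\ge k+1=\kappa_\alpha(L^{1/3})-1=\kappa_\alpha(L)-\Delta(n)-1.\qedhere
\]
\end{proof}

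\section{Well-approximable $\alpha$}\label{sec:examples}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
By Lemma~\ref{lem:beta}(ii), $1/\gamma_i\ge L$ for some $i=o(\ln L)$, and then $\kappa_\alpha(L)\le i+1$. As $\Delta(n)\le\kappa_\alpha(L)$, the first assertion follows from Theorem~\ref{thm:main}.

For the second, choose the partial quotients of $\alpha$ one at a time. For odd $j\ge3$ put $n_j=\lceil\exp(q_{j+1}^3)\rceil$, so that $\ln\ln n_j\sim3\ln q_{j+1}$. Given $q_{j-1}$ and $q_j$, take $q_{j+1}$ so large that
\[
\frac{\ln(q_{j+1}/q_{j-1})}{\ln(q_j+1)}-2\ge f(n_j).
\]
This is possible because $f(n)=o(\ln\ln n)$. By Theorem~\ref{thm:main} and Lemma~\ref{lem:slow}, w.h.p.\ along this sequence $\bk_\alpha\ge\lev(q_{j+1})-1\ge f(n_j)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lacunary}]
Let $S_m$ be the $m$-th partial sum. Its reduced denominator is $Q_m=g^{c_m}$. For large $m$,
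\[
1/Q_{m+1}<\alpha-S_m<2/Q_{m+1}\le1/(2Q_m^2).
\]
So $S_m$ is a convergent of $\alpha$ by Legendre's criterion, and $1-S_m$ is a convergent of $1-\alpha$. Replacing $L$ by $L^{1/3}$ changes the number of $Q_m\le L$ by $O(1)$.

(i) We have $Q_{m+1}(S_{m+1}-S_m)=1$. By the proof of Lemma~\ref{lem:beta}(i), the recursion~\eqref{eq:beta} sends $S_m$ to $S_{m+1}$. The recursion is monotone in $\beta_i$, so $\lev(Q_m)=m+O(1)$. Hence $\kappa_\alpha(L)=m(n)+O(1)$ and $\Delta(n)=O(1)$.

(ii) Now $Q_{m+1}=Q_m^{m+1}$, and we work with the convergents and levels of $1-\alpha$. Write $Q_m=q_j$, where $j$ is odd, and put $R_m=q_{j-1}$. By~\eqref{eq:cf}, $q_{j+1}=\Theta(Q_m^m)$. Also $R_m<Q_m$ and $q_{j+1}\le R_{m+1}<Q_m^{m+1}$. The two inequalities of Lemma~\ref{lem:slow} give
\[
\lev(R_{m+1})-\lev(R_m)=m+O(1),
\]
so $\lev(R_m)=m^2/2+O(m)$. For $Q_m\le x<Q_{m+1}$, the number $\kappa_{1-\alpha}(x)$ lies between $\lev(R_m)$ and $\lev(R_{m+1})$. Thus $\kappa_{1-\alpha}(L)=m(n)^2/2+O(m(n))$ and $\Delta(n)=O(m(n))$. Theorem~\ref{thm:main} completes the proof.
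\end{proof}

\begin{remark}\label{rem:typical}
If $\alpha$ has irrationality measure $2$, then $q_{j+1}=q_j^{1+o(1)}$. By the definition of $F$ and Lemma~\ref{lem:parts}(ii), $F(t)=t^{2+o(1)}$. Lemma~\ref{lem:beta}(ii) and (iii) give $\ln\gamma_{i+1}=(2+o(1))\ln\gamma_i$. Hence $\kappa_\alpha(\ln n)\sim\frac1{\ln2}\ln\ln\ln n$ and $\Delta(n)=O(1)$. Every constant in $(0,\frac1{\ln2})$ also occurs in front of $\ln\ln\ln n$: take $c_m=\lfloor d^m\rfloor$ with $d>2$ in Theorem~\ref{thm:lacunary}.
\end{remark}

\section{Final remarks}

We have shown that the recursion~\eqref{eq:beta} governs both the distinguishability and the logical depth of $G(n,n^{-\alpha})$. Two points remain open.

First, Theorem~\ref{thm:main} does not describe the transition inside a window $q_j\le\ln n<q_j^3$ when $j$ is even and $\ln q_j/\ln q_{j-1}$ is large. There $p$ is slightly larger than $n^{-a_{j-1}/q_{j-1}}$. The work of {\L}uczak and Spencer~\cite{LS} on edge probabilities near rational exponents suggests that the transition takes place where the ratio of these two numbers is a power of $\ln n$.

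Second, the error term $O(\log^*n)$ has the order of a lower bound that $\bD_\alpha$ always satisfies, but $\bk_\alpha$ can be smaller than $\log^*n$ by~\cite{HZ}. When $\kappa_\alpha(\ln n)=o(\log^*n)$, our theorem therefore gives the order of $\bD_\alpha$ but not that of $\bk_\alpha$. It would be interesting to know whether $\bk_\alpha/\kappa_\alpha(\ln n)$ is bounded in probability for every irrational $\alpha$.

\end{document}
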